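# A short deterministic proof of the degree lower bound for $d$-Scattered Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsikarelis, Lampis and Paschos proved that $d$-Scattered Set cannot be approximated in polynomial time within $\Delta^{\lfloor d/2\rfloor-\varepsilon}$ on graphs of maximum degree $\Delta$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Their gadget is a tree with a power of a random graph overlaid on its levels. We show that a Hamming graph suffices. The resulting proof is about a page long and uses no probability. It covers every $d\ge2$ and needs only the assumption $\mathrm P\ne\mathrm{NP}$.

## 1. Introduction

Graphs are finite and simple. A set of vertices is *$d$-scattered* if its elements are pairwise at distance at least $d$. The $d$-Scattered Set problem asks for a largest such set, whose size we denote by $\alpha_d(G)$. The case $d=2$ is Independent Set, and $\alpha=\alpha_2$. Throughout, $d\ge2$ is fixed and
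$$k=\lfloor d/2\rfloor .$$

### Previous results

On graphs of degree at most $\Delta$, Katsikarelis, Lampis and Paschos [KLP] showed that the greedy algorithm has ratio $O(\Delta^k)$. This improved the ratios $O(\Delta^{d-1})$ and $O(\Delta^{d-2}/d)$ of Eto, Ito, Liu and Miyano [EILM].

The main theorem of [KLP] (Theorem 3.1) is the nearly matching lower bound. For $d\ge4$, $\varepsilon\in(0,k)$ and sufficiently large $\Delta$, no polynomial-time algorithm has ratio $\Delta^{k-\varepsilon}$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. I know of no other proof of this theorem.

Their proof is a reduction from bounded-degree Independent Set. Each vertex is replaced by a tree. To reduce its diameter, the levels of the tree receive a cycle, a random matching, and then the edges of a suitable power of that graph. The analysis uses the Bollobás–Chung theorem [BC] on the diameter of a cycle plus a random matching, seven lemmas, and four interdependent error parameters.

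### What is new

We give a short proof of the following statement.

**Theorem 1.** *Let $d\ge2$ and $\varepsilon\in(0,k)$. There is $\Delta_0=\Delta_0(d,\varepsilon)$ such that, for every $\Delta\ge\Delta_0$, no polynomial-time algorithm approximates $d$-Scattered Set within $\Delta^{k-\varepsilon}$ on graphs of maximum degree at most $\Delta$, unless $\mathrm P=\mathrm{NP}$.*

This contains the theorem of [KLP], whose threshold for $\Delta$ also depends on $d$ and $\varepsilon$ (necessarily so; see Section 4). It adds the case $d=3$. It also answers, for this theorem, the derandomization question raised in the conclusion of [KLP].

We keep the outline of their reduction: there is one rooted gadget per vertex, and gadgets are glued or joined according to the parity of $d$. The new ingredient is the gadget. It must have small degree and many vertices whose distance from the root equals its diameter. A Hamming graph has these properties by inspection. The trees, random matchings, graph powers and the Bollobás–Chung theorem all become unnecessary. We verify both parities at once, using the standard view of a scattered set as a packing of balls.

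The only external input to Theorem 1 is the hardness of ordinary Independent Set.

**Fact** (Trevisan [T]). *For every $\eta\in(0,1)$ and every sufficiently large constant $D$, no polynomial-time algorithm approximates Independent Set within $D^{1-\eta}$ on graphs of maximum degree at most $D$, unless $\mathrm P=\mathrm{NP}$.*

Trevisan proves this with the larger ratio $D/2^{O(\sqrt{\log D})}$. The proof in [KLP] starts from the same $D^{1-\eta}$ bound, in the randomized form of Chalermsook, Laekhanukit and Nanongkai [CLN]. The simplification does not come from the change of source: with [CLN] in place of [T], the proof below gives the original conclusion $\mathrm{NP}\subseteq\mathrm{BPP}$.

## 2. The reduction

**Lemma 2.** *Fix an integer $q\ge1$. Given a graph $G$ of maximum degree at most $q^k$, one can construct in polynomial time a graph $G'$ of maximum degree at most $dq$ with $\alpha_d(G')=\alpha(G)$. Any $d$-scattered set of $G'$ can be converted in polynomial time into an independent set of $G$ of the same size.*

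**Proof.** Let $h=\lfloor (d-1)/2\rfloor$. If $d$ is odd, then $d=2h+1$ and $k=h$. If $d$ is even, then $d=2h+2$ and $k=h+1$.

*The gadget.* Let $H$ be the Hamming graph on $\{0,1,\dots,q\}^h$, in which two words are adjacent if they differ in exactly one coordinate. It is $hq$-regular, and the distance between two words is the number of coordinates in which they differ. Call the all-zero word the *root*, and call the $q^h$ words without a zero the *ports*. Then $H$ has diameter $h$, and every port is at distance exactly $h$ from the root. (For $d=2$, the graph $H$ is a single vertex, which is both root and port.)

*The graph $G'$.* For each vertex $v$ of $G$, take a copy $H_v$ of $H$, with root $r_v$. Assign each of the at most $q^k$ edges at $v$ to a port of $H_v$, using at most one edge per port if $d$ is odd, and at most $q$ edges per port if $d$ is even. Each edge $uv$ of $G$ now has a port in $H_u$ and a port in $H_v$.

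- If $d$ is odd, identify these two ports.
- If $d$ is even, join them by an edge.

For odd $d$, every vertex of $G'$ lies in at most two gadgets, so its degree is at most $2hq\le dq$. For even $d$, its degree is at most $hq+q\le dq$.

*Correctness.* Let $V_v\subseteq V(G')$ be the vertex set of $H_v$. Let $B(x)$ be the set of vertices at distance at most $h$ from $x$ in $G'$. Say that two vertex sets of $G'$ *touch* if they intersect or, when $d$ is even, an edge joins them. We make three observations.

**(a)** *$V_u$ and $V_v$ touch if and only if $u=v$ or $uv\in E(G)$.* This holds by construction.

**(b)** *$B(x)$ and $B(y)$ touch if and only if $\operatorname{dist}_{G'}(x,y)<d$.* Indeed, the balls intersect exactly when the distance is at most $2h$. They intersect or are joined by an edge exactly when it is at most $2h+1$.

**(c)** *$B(x)\supseteq V_v$ for every $x\in V_v$, and $B(r_v)=V_v$.* The inclusion holds because $H_v$ has diameter $h$. The equality holds because a path from $r_v$ can leave $H_v$ only at a port, and it needs $h$ steps to reach one.

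Let $I$ be an independent set of $G$. By (a) and (c), no two of the balls $B(r_v)=V_v$ with $v\in I$ touch. By (b), the roots $r_v$ with $v\in I$ form a $d$-scattered set of size $|I|$.

Conversely, let $S$ be a $d$-scattered set of $G'$. For each $x\in S$, choose $v(x)$ with $x\in V_{v(x)}$. For distinct $x,y\in S$, the balls $B(x)$ and $B(y)$ do not touch, by (b). By (c), neither do their subsets $V_{v(x)}$ and $V_{v(y)}$. By (a), the vertices $v(x)$ and $v(y)$ are distinct and nonadjacent. So $\{v(x):x\in S\}$ is an independent set of size $|S|$. ∎

## 3. Proof of Theorem 1

For $\Delta\ge d$, put $q=\lfloor\Delta/d\rfloor\ge\Delta/(2d)$, $D=q^k$ and $\eta=\varepsilon/(2k)$. If $\Delta$ is large enough in terms of $d$ and $\varepsilon$, then the Fact applies to $\eta$ and $D$, and
$$
D^{1-\eta}=q^{\,k-\varepsilon/2}\ \ge\ \frac{\Delta^{k-\varepsilon/2}}{(2d)^k}\ \ge\ \Delta^{k-\varepsilon}.
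$$

Suppose that $d$-Scattered Set has a polynomial-time $\Delta^{k-\varepsilon}$-approximation on graphs of maximum degree at most $\Delta$. Given $G$ of maximum degree at most $D$, run this algorithm on the graph $G'$ of Lemma 2, which has maximum degree at most $dq\le\Delta$. Convert its output into an independent set of $G$. This set has size at least
$$
\frac{\alpha_d(G')}{\Delta^{k-\varepsilon}}\ \ge\ \frac{\alpha(G)}{D^{1-\eta}}.
$$
By the Fact, $\mathrm P=\mathrm{NP}$. ∎

## 4. Two complements

Neither result in this section is needed for Theorem 1.

### A sharper ratio

Lemma 2 loses only a constant factor in the degree, so it also transfers finer bounds. Bhangale and Khot [BK] proved that there is $c>0$ such that, for every sufficiently large constant $D$, Independent Set on graphs of maximum degree at most $D$ has no polynomial-time $(cD/\log^2D)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

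**Corollary 3.** *For every $d\ge2$ there is $c_d>0$ such that, for every sufficiently large $\Delta$, $d$-Scattered Set on graphs of maximum degree at most $\Delta$ has no polynomial-time $(c_d\Delta^k/\log^2\Delta)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

**Proof.** Use the reduction of Section 3, where $(\Delta/(2d))^k\le D\le\Delta^k$. With $c_d=c/(k^2(2d)^k)$ we have $c_d\Delta^k/\log^2\Delta\le cD/\log^2D$. ∎

### The matching upper bound

The $O(\Delta^k)$ guarantee for greedy algorithms [KLP, Theorem 3.14] also has a short proof.

**Proposition 4.** *Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Every inclusion-maximal $d$-scattered set $S$ satisfies $\alpha_d(G)\le\Delta(\Delta-1)^{k-1}|S|$.*

**Proof.** By maximality, the balls of radius $d-1$ around the vertices of $S$ cover $G$. It suffices to cover each such ball by at most $\Delta(\Delta-1)^{k-1}$ sets of diameter less than $d$, because a $d$-scattered set meets each of these sets at most once.

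Let $F$ be a breadth-first search tree of the ball around $s\in S$, rooted at $s$. Its truncation at depth $k$ has at most $\Delta(\Delta-1)^{k-1}$ leaves, where a leaf is a vertex without children. For each such leaf $m$, let $C_m$ consist of $m$ and all its ancestors and descendants in $F$. These sets cover the ball.

Consider two vertices of $C_m$. If one is an ancestor of the other, their distance is at most $d-1$. Otherwise both are proper descendants of $m$. Then $m$ has depth $k$, and their distance is at most $2(d-1-k)\le d-1$. ∎

Proposition 4 also shows that the threshold in Theorem 1 must depend on both $d$ and $\varepsilon$. For fixed $\Delta$, the inequality $\Delta(\Delta-1)^{k-1}\le\Delta^{k-\varepsilon}$ holds if $k\ge2$ is fixed and $\varepsilon$ is small enough, and also if $\varepsilon$ is fixed and $k$ is large enough.
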